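\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pra}{\ensuremath{\mathrm{PRA}}}
\newcommand{\il}{\ensuremath{\mathbf{IL}}}
\newcommand{\pr}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\BS}{\mathsf{BS}_1}
\newcommand{\ES}{\mathsf{ES}}
\newcommand{\Sim}{\mathcal{S}}
\newcommand{\Cond}{\mathcal{C}}
\newcommand{\up}{{\uparrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Two short proofs for interpretability in \pra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give simpler proofs of the two main results of B\'{\i}lkov\'a, de Jongh and Joosten on the interpretability logic of \pra. The first is the frame condition for Beklemishev's principle \pr{B} on finite frames. We obtain it, for \pr{B} and for each of its levels, from two applications of one elementary lemma. No normal forms, recursively constructed formulas and valuations, or arguments on depth are needed. The second result is that the lowest level of \pr{B} proves Zambella's principle \pr{Z}. We reduce this to one induction and one propositional tautology.
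\end{abstract}

\section{Introduction}

The interpretability logic of a theory $T$ collects the modal laws that $T$ proves when $\Box A$ is read as ``$T$ proves $A$'' and $A\rhd B$ as ``$T+A$ interprets $T+B$''. For Peano Arithmetic, Berarducci \cite{Ber} and Shavrukov \cite{Sha} showed that this logic arises by adding Montagna's principle
\[
\pr{M}\qquad A\rhd B\to A\wedge\Box C\rhd B\wedge\Box C
\]
to the basic logic \il. For Primitive Recursive Arithmetic, \pra, the principle fails. Beklemishev observed that it survives if $A$ is an essentially $\Sigma_2$ formula (see \cite{Vis}), and this restricted scheme is called \pr{B}. A second principle for \pra, called \pr{Z}, comes from a conservation result of Zambella \cite{Zam}.

B\'{\i}lkov\'a, de Jongh and Joosten \cite{BJJ}, building on Joosten's thesis \cite{Joo}, characterized the finite frames that validate \pr{B} and derived \pr{Z} from a fragment of \pr{B}. We know of no later proof of either result. Their proof of the frame condition has four parts. An induction on normal forms shows that certain relations $\Sim_n$ preserve formulas of level $n$. A second induction builds formulas and valuations that define these relations. A countermodel is then constructed on any frame that violates the condition. Finally, a double induction involving the depth of points leads from the $\Sim_n$ to a single simulation.

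\medskip

We shall work in the opposite direction. We fix one valuation, start from the relation ``every formula of the given class that is true at $b$ is true at $u$'', and compute what this relation is. Preservation then holds by definition. The main observation is that the simulation clause and the frame condition are instances of the same statement: some point that resembles $c$ has all its $S_x$-successors in a set $Y$. One short lemma translates this statement into modal terms, and two choices of $Y$ give the theorem. The lemma applies to all essentially $\Sigma_2$ formulas at once, so we never have to show that the $\Sim_n$ stabilize.

Several ingredients are borrowed. Turning preservation of truth into a simulation by means of a finite conjunction is the method of Hennessy and Milner \cite{HM}; for its use with bisimulations in interpretability logic see \cite{dJ,VV}. It is also familiar that valuations can be traded for substitutions when enough sets are definable; compare \cite[Section 2]{IJ}. The frame conditions are those of \cite{BJJ}, where a simplification of the notion of \pr{B}-simulation is credited to Goris. That paper also already uses variables for the set of $R$-successors of a point and for the complement of its set of $S_x$-successors. For \pr{Z} we keep its idea of a downward induction on sets of boxed formulas. A different induction hypothesis removes the normal forms, the separate treatment of maximal disjuncts and the accompanying case distinctions.

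Our proofs are purely modal and rely on no result from the literature.

\section{Modal logics and semantics}

Formulas are built from infinitely many variables by the boolean connectives, $\Box$ and $\rhd$. The operator $\rhd$ binds more weakly than $\wedge$ and $\vee$, and more strongly than $\to$. We abbreviate $\neg\Box\neg A$ by $\Diamond A$ and $(A\rhd B)\wedge(B\rhd A)$ by $A\equiv B$.

\subsection{The logic \il}

The logic \il{} has the axiom schemes and rules of the provability logic $\mathbf{GL}$, together with
\[
\begin{array}{ll}
\pr{J1} & \Box(A\to B)\to A\rhd B\\
\pr{J2} & (A\rhd B)\wedge(B\rhd C)\to A\rhd C\\
\pr{J3} & (A\rhd C)\wedge(B\rhd C)\to A\vee B\rhd C\\
\pr{J4} & A\rhd B\to(\Diamond A\to\Diamond B)\\
\pr{J5} & \Diamond A\rhd A.
\end{array}
\]
Its extension by a scheme \pr{X} is written $\il\pr{X}$.

\subsection{Modal semantics}

We use the semantics of de Jongh and Veltman \cite{dJV}. A \emph{frame} $F$ consists of a nonempty set $W$, a transitive and conversely well-founded relation $R$ on $W$, and relations $S_x$ for $x\in W$. Each $S_x$ is a reflexive and transitive relation on $x\up:=\{y\mid xRy\}$ that contains the restriction of $R$ to $x\up$. We put $yS_x\up:=\{z\mid yS_xz\}$.

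Given a valuation, $x\Vdash\Box A$ means that $A$ is true throughout $x\up$. We state the clause for $\rhd$ in negative form:
\begin{equation}\label{eq:wit}
x\Vdash\neg(A\rhd B)\iff
\exists c\in x\up\ (c\Vdash A\text{ and $B$ is false throughout }cS_x\up).
\end{equation}
Such a $c$ is a \emph{witness} for $\neg(A\rhd B)$ at $x$. For a scheme \pr{X}, we write $F\models\pr{X}$ if all its instances are true at all points under all valuations.

\section{Beklemishev's principle}

Let $\BS$ be the class of boolean combinations of formulas $\Box A$. For a class $\Gamma$ of formulas, let $\Gamma^+$ be the closure under $\wedge$ and $\vee$ of
\[
\Gamma\ \cup\ \{\neg(A\rhd B)\mid A\in\Gamma,\ B\text{ arbitrary}\}.
\]
The \emph{essentially $\Sigma_2$ formulas} and their levels are given by\footnote{The grammar by which \cite{BJJ} first introduces $\ES_2$ yields the same class up to the laws of De Morgan and double negation.}
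\[
\ES_2^0:=\BS,\qquad \ES_2^{n+1}:=(\ES_2^n)^+,\qquad \ES_2:=\bigcup_n\ES_2^n.
\]
The levels increase, so $(\ES_2)^+=\ES_2$.

Let $\pr{M}^\Gamma$ be the scheme \pr{M} with $A\in\Gamma$ and with $B,C$ arbitrary. Then \pr{B} is $\pr{M}^\Gamma$ for $\Gamma=\ES_2$, and $\pr{B}_n$ is $\pr{M}^\Gamma$ for $\Gamma=\ES_2^n$.

\section{A frame condition for \pr{B}}

We begin with the conditions of \cite{BJJ}.

\begin{definition}
For a binary relation $\Sim$ on a frame, let
\[
\Sim^+(b,u)\ :\Leftrightarrow\ \Sim(b,u)\wedge
\forall c\in b\up\ \exists c'\,
\bigl(uRc'\wedge\Sim(c,c')\wedge c'S_u\up\subseteq cS_b\up\bigr).
\]
Let $\Sim_0(b,u)$ mean $b\up=u\up$, and put $\Sim_{n+1}:=\Sim_n^+$. A \emph{\pr{B}-simulation} is a relation $\Sim$ with $\Sim\subseteq\Sim_0$ and $\Sim\subseteq\Sim^+$.
\end{definition}

For \pr{B}-simulations, \cite{BJJ} writes $cS_bc'$ in place of $uRc'$. The two are equivalent when $b\up=u\up$ and $c'S_u\up\subseteq cS_b\up$: the first gives $c'\in b\up=u\up$, and the second gives $c'\in c'S_u\up\subseteq cS_b\up$.

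\begin{definition}
Let $\Cond(\Sim)$ be the condition
\[
\forall a,b\ \Bigl(aRb\to\exists u\,\bigl(bS_au\wedge\Sim(b,u)\wedge
\forall d,e\,(uS_adRe\to bRe)\bigr)\Bigr).
\]
The condition $\Cond_n$ is $\Cond(\Sim_n)$. The condition $\Cond_{\pr{B}}$ says that $\Cond(\Sim)$ holds for some \pr{B}-simulation $\Sim$.\footnote{In the arXiv version of \cite{BJJ} the last atom of $\Cond_{\pr{B}}$, unlike that of $\Cond_n$, is printed as $bRd$ (in our letters). This is a misprint: taking $d=u$ would give $u\in b\up=u\up$ whenever $b$ has a successor.}
\end{definition}

For the rest of this section $F$ is a finite frame. We fix a valuation under which \emph{every subset of $W$ is the truth set of a variable}. The letter $\Gamma$ stands for any class of formulas that contains $\Box\top$ and is closed under conjunction and under substitution of variables for variables. The classes $\ES_2^n$ and $\ES_2$ are of this kind.

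Any other valuation $V$ can be imitated by replacing each variable $p$ by one whose truth set is $V(p)$. Hence $F\models\pr{M}^\Gamma$ if and only if all instances of $\pr{M}^\Gamma$ are true everywhere under the fixed valuation. For that valuation we define
\[
b\preceq_\Gamma u\ :\Leftrightarrow\ \text{every $A\in\Gamma$ that is true at $b$ is true at $u$.}
\]

\begin{lemma}\label{lem:key}
For $x,c\in W$ and $Y\subseteq W$ the following are equivalent.
\begin{itemize}
\item[$(i)$] $x\Vdash\neg(A\rhd B)$ whenever $A\in\Gamma$ is true at $c$ and $B$ is false throughout $Y$.
\item[$(ii)$] There is a $c'$ with $xRc'$, $c\preceq_\Gamma c'$ and $c'S_x\up\subseteq Y$.
\end{itemize}
\end{lemma}

\begin{proof}
A point $c'$ as in $(ii)$ is a witness for all the formulas in $(i)$. Conversely, assume $(i)$. For each $w$ with $c\not\preceq_\Gamma w$ choose a formula of $\Gamma$ that is true at $c$ and false at $w$. Let $A$ be the conjunction of $\Box\top$ and these finitely many formulas, and let $B$ be a variable with truth set $W\setminus Y$. Any witness for $\neg(A\rhd B)$ at $x$ is as required in $(ii)$.
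\end{proof}

The first application of the lemma produces the simulation clause.

\begin{lemma}\label{lem:step}
The relations $\preceq_{\Gamma^+}$ and $(\preceq_\Gamma)^+$ coincide.
\end{lemma}

\begin{proof}
Preservation of truth passes to conjunctions and disjunctions. So $b\preceq_{\Gamma^+}u$ holds if and only if $b\preceq_\Gamma u$ and $u$ forces every $\neg(A\rhd B)$ with $A\in\Gamma$ that has a witness $c$ at $b$. By \eqref{eq:wit}, the second requirement says that for each $c\in b\up$, statement $(i)$ holds with $x=u$ and $Y=cS_b\up$. Replacing $(i)$ by $(ii)$ gives the definition of $(\preceq_\Gamma)^+$.
\end{proof}

The second application produces the frame condition.

\begin{lemma}\label{lem:cond}
$F\models\pr{M}^\Gamma$ if and only if $\Cond(\preceq_\Gamma)$ holds.
\end{lemma}

\begin{proof}
For $aRb$ put $Y_{ab}:=\{d\mid bS_ad\text{ and }d\up\subseteq b\up\}$. For any $A$ and $B$, the following are equivalent:
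\begin{itemize}
\item for some $C$, the point $b$ is a witness for $\neg(A\wedge\Box C\rhd B\wedge\Box C)$ at $a$;
\item $A$ is true at $b$ and $B$ is false throughout $Y_{ab}$.
\end{itemize}
The first implies the second because $\Box C$, being true at $b$, is true throughout $Y_{ab}$. For the converse take a variable $C$ with truth set $b\up$, so that $\Box C$ holds exactly at the $d$ with $d\up\subseteq b\up$.

Reading $\pr{M}^\Gamma$ contrapositively, we see that it is valid if and only if, whenever $aRb$, statement $(i)$ holds with $x=a$, $c=b$ and $Y=Y_{ab}$. The corresponding statement $(ii)$ is
\[
\exists u\,(aRu\wedge b\preceq_\Gamma u\wedge uS_a\up\subseteq Y_{ab}).
\]
As $S_a$ is reflexive and transitive on $a\up$, the first and last conjuncts together say exactly that $bS_au$ and $\forall d,e\,(uS_adRe\to bRe)$.
\end{proof}

We can now read off the characterization in all the forms given in \cite[Section~6]{BJJ}.

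\begin{theorem}[B\'{\i}lkov\'a, de Jongh, Joosten]\label{thm:frame}
Let $F$ be a finite frame.
\begin{enumerate}
\item For every $n$, $\ F\models\pr{B}_n\iff F\models\Cond_n$.
\item $F\models\pr{B}\iff F\models\Cond_{\pr{B}}\iff F\models\Cond_n$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Points with the same $R$-successors agree on $\BS$. Conversely, if $p$ is true only at $c$, the $\BS$-formulas $\Diamond p$ and $\neg\Diamond p$ express that $c$ is, or is not, an $R$-successor. So $\preceq_{\BS}$ is $\Sim_0$. By Lemma~\ref{lem:step}, $\preceq_{\ES_2^n}$ is then $\Sim_n$ for every $n$, and Lemma~\ref{lem:cond} gives part 1.

The relation $\preceq_{\ES_2}$ is contained in $\Sim_0$. Since $(\ES_2)^+=\ES_2$, Lemma~\ref{lem:step} shows that it is a \pr{B}-simulation. Thus $F\models\pr{B}$ implies $\Cond_{\pr{B}}$, by Lemma~\ref{lem:cond}. Next, a \pr{B}-simulation $\Sim$ is contained in every $\Sim_n$, because $\Sim\subseteq\Sim_n$ gives $\Sim\subseteq\Sim^+\subseteq\Sim_n^+$. So $\Cond_{\pr{B}}$ implies all the $\Cond_n$. By part 1, these in turn imply $F\models\pr{B}$.
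\end{proof}

\section{Beklemishev and Zambella}

Zambella's principle is the scheme
\[
\pr{Z}\qquad (A\equiv B)\to A\rhd A\wedge B\qquad\text{for }A,B\in\BS.
\]
Like the derivation in \cite[Section 7]{BJJ}, ours is syntactic and uses only the lowest level of \pr{B}.

\begin{theorem}[B\'{\i}lkov\'a, de Jongh, Joosten]
$\il\pr{B}_0\vdash\pr{Z}$.
\end{theorem}

\begin{proof}
Let $A$ and $B$ be boolean combinations of the distinct formulas $\Box C_1,\dots,\Box C_m$, which we treat as propositional atoms. For $X\subseteq\{1,\dots,m\}$ put
\[
A_X:=A\wedge\bigwedge_{i\in X}\Box C_i,\qquad
B_X:=B\wedge\bigwedge_{i\in X}\Box C_i.
\]
Reason in $\il\pr{B}_0$ and assume $A\equiv B$. All these formulas are in $\BS$, so adding one box at a time with $\pr{B}_0$ gives $A_X\equiv B_X$.

We show, by downward induction on $X$, that $A_X\rhd A\wedge B$ and $B_X\rhd A\wedge B$. Let $v$ be the truth assignment that makes exactly the $\Box C_i$ with $i\in X$ true. It satisfies $A\to B$ or $B\to A$, and by symmetry we may assume the former. Then
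\[
A_X\ \to\ (A\wedge B)\vee\bigvee_{i\notin X}A_{X\cup\{i\}}
\]
is a tautology, since an assignment that satisfies $A_X$ either is $v$ or makes a further box true. The induction hypothesis gives $A_{X\cup\{i\}}\rhd A\wedge B$ for each $i\notin X$; for the full set $X$ there is no such $i$. By Necessitation of the tautology and \pr{J1}--\pr{J3} we get $A_X\rhd A\wedge B$. As $B_X\rhd A_X$, also $B_X\rhd A\wedge B$.

The case $X=\emptyset$ is the theorem.
\end{proof}

\section{Delimitation of the method}

We end with two remarks on the reach of the argument. Neither is needed above.

First, Lemma~\ref{lem:cond} covers the other restrictions of \pr{M} considered in \cite{BJJ}. Let $\ES_3$ be generated by $\wedge$ and $\vee$ from all formulas $\Box A$, $\neg\Box A$ and $A\rhd B$, and let $\ES_4$ be its boolean closure. On a finite frame, with our fixed valuation,
\begin{align*}
b\preceq_{\ES_3}u&\iff b\up=u\up\text{ and }S_b\subseteq S_u,\\
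b\preceq_{\ES_4}u&\iff b\up=u\up\text{ and }S_b=S_u.
\end{align*}
From right to left this follows from the truth definition. From left to right we get $b\up=u\up$ as before. Moreover, if $p$ is true only at $c\in x\up$ and $q$ only at $d$, then $x\Vdash p\rhd q$ expresses $cS_xd$. Inserting the two relations into $\Cond(\Sim)$ gives first-order conditions for $\pr{M}^{\ES_3}$ and $\pr{M}^{\ES_4}$ on finite frames.

\medskip

Second, Theorem~\ref{thm:frame} does not extend to all frames. Take distinct points $a,b,d,e$ and $c_k,u_k$ for $k\in\omega$. Let $a\up$ contain all points other than $a$, let
\[
b\up=\{c_k\mid k\in\omega\},\qquad u_k\up=b\up\setminus\{c_k\},\qquad d\up=\{e\},
\]
and give the remaining points no successors. For $y,z\in x\up$ let $yS_xz$ hold if $y=z$, or $yRz$, or $(x,y)=(a,b)$. Only $b$ has the successor set $b\up$, and we have $bS_adRe$ without $bRe$. So $\Cond_0$ fails, and with it $\Cond_{\pr{B}}$ and all the $\Cond_n$.

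Nevertheless \pr{B} is valid. Fix any valuation. At $b$ and the $u_k$, a formula $D\rhd E$ is equivalent to $\Box(D\to E)$, and a boxed formula has the same truth value at $b$ as at all but at most one $u_k$. So each $\ES_2$-formula true at $b$ is true at some $u_k$. Now let $A\in\ES_2$, $x\Vdash A\rhd B$ and $xRy\Vdash A\wedge\Box C$. By moving from $b$ along $S_a$ to a suitable $u_k$ if necessary, we may assume $(x,y)\neq(a,b)$. Then all $S_x$-successors of $y$ force $\Box C$, and one of them forces $B$.

\medskip

The method concerns validity on a given frame. It does not address the modal completeness of $\il\pr{B}$ or the axiomatization of the interpretability logic of \pra, both of which were left open in \cite{BJJ}.

\end{document}
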